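# Linear systems and coverings on smooth subvarieties of codimension two

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 14C20, 14F35, 14J60, 14M07

*Keywords and phrases.* Codimension two, linear systems, Lefschetz theorems, normal bundle.

## Introduction

On a smooth plane curve, the linear series of small degree are cut out by plane curves of small degree. This goes back to Max Noether (see [H1]), and it has no counterpart for smooth space curves. In codimension two, smoothness becomes a restriction in dimension two. Thus surfaces of $\mathbb P^4$ are linearly normal, with one exception (Severi [S]), and those not of general type have bounded degree (Ellingsrud–Peskine [EP]).

The theorems of Barth and Larsen ([L], §3.2), however, do not control the divisors on a surface of $\mathbb P^4$ or on a threefold of $\mathbb P^5$, and their linear systems have been studied mostly case by case. For example, Mezzetti and Portelli ([MP]) show that four classical rational threefolds of $\mathbb P^5$ are mapped birationally onto $\mathbb P^3$ by the hyperplanes through one of their lines, and that the Palatini scroll is not. One may ask in general which hypersurfaces are needed to cut out a given system.

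Our main result answers this question for pencils, up to a constant factor, on every smooth $X\subset\mathbb P^{n+2}$ of dimension $n\ge2$ and degree $d$:

*A pencil of degree $e$ on $X$ without fixed components is cut out, outside a fixed divisor, by hypersurfaces of degree at most $C\,e/d$, where $C$ depends only on $n$.*

Hypersurfaces of degree at least $e/d$ are clearly needed. Nothing is assumed on the Picard group or on the equations of $X$.

The same method gives a Lefschetz theorem with no transversality assumption. Let $\pi$ be the sectional genus of $X$, and set
$$\sigma=\frac{d(d-1)}{2\pi-2+2d}.$$
Up to a factor depending only on $n$, this is the least degree of a hypersurface containing $X$. The table lists what we prove; $C_2$ also depends only on $n$.

| **Datum** | **Hypothesis** | **Conclusion** |
|---|---|---|
| a pencil of degree $kd$ | no fixed components | it is cut out in degree $\le Ck$ (Theorem 6.2) |
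| a linear system of degree $kd$ | $\sigma\ge C_2\max(1,k)$ | its moving part is cut out in degree $\le 8k$ (Theorem 5.1) |
| a section of $\mathcal O_X(\tau)$ | $\sigma\ge C_2\tau$ | it is a quotient $F/G$ of forms with $\deg G<\tau$ (Theorem 5.2) |
| any hypersurface $B$ | $\sigma\ge1000\deg B$ | $\pi_1(X\setminus B)\to\pi_1(\mathbb P^{n+2}\setminus B)$ is onto (Theorem 4.1) |

The last statement is known for a small neighbourhood or a general translate of $X$, by the connectedness theorem ([FL]). For $X$ itself, the closest results are the weak Lefschetz theorems of Nori ([N]) and Napier–Ramachandran ([NR]). For curves on surfaces, Nori bounds the index of the image by the Hodge index theorem. In higher codimension, [NR] gives finiteness of the index. Here we obtain index one, in a range which is optimal up to a constant factor.

We count functions along a surface $S\subset\mathbb P^4$ through the leading terms of their Taylor expansions. This device is due to Hartshorne ([H]), and it is used quantitatively by Bost and Charles ([BC]). Its combination with $L^2$ estimates on a covering comes from [NR]. As in [EP], smoothness enters through the self-intersection formula and the global generation of the twisted normal bundle. The new point is the inequality of §2. Together with the Bogomolov–Miyaoka–Yau inequality, it shows that there are *fewer than twice* as many expansions as polynomials (§3). So there is no room for a covering of degree two.

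In §1 we collect standard tools. The Lefschetz theorem is proved in §4, and linear systems are treated in §5 and §6. In §7 we discuss the hypotheses and what remains open.

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^{n+2}$ is smooth, irreducible and non-degenerate, of dimension $n\ge2$, and $s$ is the least degree of a hypersurface containing it. We denote by $H$ the hyperplane class, and the degree of a divisor $D$ is $D\cdot H^{n-1}$. General linear sections of $X$ of dimension $2,1,0$ are denoted by $S\supset\Gamma\supset Z$. Note that $S$ and $X$ have the same $d$, $\pi$ and $\sigma$.

## 1.- Preliminaries.

**1.1.** *Volumes.*

Let $V$ be a smooth projective variety of dimension $\nu$. We use two properties of the volume function on $N^1(V)_{\mathbb R}$ ([L], §§1.6, 2.2, 11.4).

(V1) If $\xi$ is big and $\theta$ is nef, then $\operatorname{vol}(\xi)\,(\theta^\nu)^{\nu-1}\le(\xi\cdot\theta^{\nu-1})^\nu$.

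(V2) If $D_t$ are divisors with $D_t/t\to\xi$, then $\limsup \nu!\,h^0(D_t)/t^\nu\le\operatorname{vol}(\xi)$.

The first is the Khovanskii–Teissier inequality, applied to Fujita approximations of $\xi$. For the second, take a $\mathbb Q$-divisor $\xi'$ with $\xi'-\xi$ ample, and $t'=t+O(1)$ with $t'\xi'$ integral. Then $t'\xi'-D_t$ is very ample for $t\gg0$, and we let $\xi'\to\xi$.

In the same way, $h^0(D)=O(t^\nu)$ uniformly when $D/t$ stays bounded. Hence (V2) and Fatou's lemma bound sums of such dimensions by integrals of volumes.

**1.2.** *The normal bundle.*

Let $N$ be the normal bundle of $S$ in $\mathbb P^4$, and $E=N(-1)$. The bundle $E$ is a quotient of $\mathcal O_S^5$, hence nef, and $A:=c_1(E)=K_S+3H$. From $c_2(N)=d^2$ and the normal sequence we get
$$A\cdot H=2\pi-2+2d,\qquad c_2(E)=d(d-1)-A\cdot H=(\sigma-1)\,A\cdot H, \tag{1}$$
$$2A^2-3c_2(E)=3c_2(S)-K_S^2. \tag{2}$$
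In particular $1\le\sigma\le d/2$.

On the threefold $\mathbb P(E)$ let $\zeta$ be the tautological class, which is nef, and set $\eta=A-\zeta$. Then
$$H^0(S,\operatorname{Sym}^jE^\vee(m))=H^0(\mathbb P(E),mH-j\eta),$$
$$H\zeta^2=A\cdot H,\qquad \eta\zeta^2=c_2(E),\qquad \zeta^3=A^2-c_2(E).$$

**Lemma 1.1.**

*(i) If $mH-j\eta$ is pseudo-effective, then $j(\sigma-1)\le m$.*

*(ii) $\sigma\le s$.*

*(iii) If $\sigma\ge7$, then $0<c_2(E)\le\frac23A^2$.*

*Proof.* For (i), intersect with $\zeta^2$.

Let $F$ be a form of least degree $s'\le s$ vanishing on $S$. Its partial derivatives do not all vanish on $S$, so they give a non-zero section of $E^\vee(s'-1)$. Now (ii) follows from (i).

Finally, $A^2\ge c_2(E)$, so $K_S^2=A^2-6A\cdot H+9d\ge(\sigma-7)A\cdot H+9d>9$. Hence $S$ is of general type and $K_S^2\le3c_2(S)$ ([BHPV], VII.4). We conclude by (1) and (2). ∎

**1.3.** *Castelnuovo's method.*

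For a line bundle $L$ on $\Gamma$, let $h(L)$ be the rank of $H^0(\Gamma,L)\to H^0(Z,L|_Z)$. Only countably many $L$ will occur, and we take $Z$ very general. Adding $H$ or a fixed effective divisor to $L$ does not decrease $h(L)$. By the uniform position principle ([ACGH], Ch. III), if $L$ and $L'$ have sections then
$$h(L+L')\ge\min\{d,\ h(L)+h(L')-1\}. \tag{3}$$

Let $D$ be an effective divisor on $X$ of degree at most $kd$. Restriction to successive hyperplanes gives
$$h^0(X,TH+D)\le\sum_{-k\le j\le T}\binom{T-j+n-1}{n-1}\,h(jH+D). \tag{4}$$

**Lemma 1.2.** *For $j\ge1$, the number $m=h(jH+D)-1$ satisfies*
$$m\le\sigma(j+2k)\Big(1+\frac m{2d-2}\Big)^2\le\frac94\,\sigma(j+2k).$$

*Proof.* We may assume $m\ge1$. Set $\ell=\lceil(d-1)/m\rceil$ and $L_i=iH+\ell D$. By (3), $h(L_i)\ge\min\{d,am+1\}$ whenever $0\le a\le\ell$ and $i\ge aj$. Since $h^1(L_{i-1})-h^1(L_i)=d-h(L_i)$, Riemann–Roch on $\Gamma$ yields
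$$\pi-1+d-\ell kd\le h^1(L_{-1})\le j\sum_{a=0}^{\ell-1}(d-1-am)\le\frac{j\,(d-1+m/2)^2}{2m}.$$
As $\ell m\le d-1+m$, we obtain
$$(2\pi-2+2d)\,m\le j(d-1+m/2)^2+2kd(d-1+m).$$
This implies the first inequality. The second follows from $m\le d-1$. ∎

Set $C_1=2^{n+3}(n+1)(n+2)$.

**Lemma 1.3.** *Let $v_0,v_1\in H^0(X,D)$. Let $T\ge1$ and $r\ge0$ be integers with $rk\le T$ and $(r+1)(T+1)\ge C_1\sigma$. Then some non-zero form $P(z;w_0,w_1)$ of bidegree $(T,r)$ satisfies $P(z;v_0,v_1)=0$ on $X$. In particular $s\le C_1\sigma$.*

*Proof.* By Lemma 1.2, $h(jH+rD)\le8\sigma T$ for $j\le T$. Then (4) gives
$$h^0(X,TH+rD)\le8\sigma T\binom{2T+n}n\le2^{n+3}\sigma T\binom{T+n}n<(r+1)\binom{T+n+2}{n+2}.$$
The last number is the dimension of the space of forms of bidegree $(T,r)$. For the final assertion take $r=0$. ∎

## 2.- An inequality for nef bundles of rank two.

In this section only, $S$ is any smooth projective surface, $H$ is an ample divisor with $H^2=d$, and $E$ is any nef bundle of rank two. We define $A,\zeta,\eta$ as in 1.2.

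**Proposition 2.1.** *If $0<c_2(E)\le\frac23A^2$, then*
$$4\int_0^\infty\operatorname{vol}(H-x\eta)\,dx\le1.99\,\frac{d^2}{c_2(E)}.$$

*Proof.* We first normalize. Set
$$a=\frac{A\cdot H}d,\qquad\rho=\frac{A^2}{a^2d},\qquad c=\frac{c_2(E)}{a^2d},\qquad v(x)=\frac ad\operatorname{vol}\Big(H-\frac xa\eta\Big).$$
The hypothesis and the Hodge index theorem give $\frac32c\le\rho\le1$. We have to show that $I:=4\int_0^\infty v(x)\,dx$ satisfies $cI\le1.99$.

*First case: $E$ is slope semistable with respect to $H$.*

By the Mehta–Ramanathan theorem, $E$ is semistable on a general curve in $|mH|$ for some $m$, and so are all the $\operatorname{Sym}^jE^\vee$ ([HL], §§3.2, 7.2). On a curve, a semistable bundle of rank $r$ and slope $\mu$ has no sections if $\mu<0$, and at most $r(\mu+1)$ otherwise. Summing over the twists by $t,\ t-m,\ t-2m,\dots$ we get
$$h^0(S,\operatorname{Sym}^jE^\vee(t))\le\tfrac12\,j\,d\,(t-ja/2)_+^2+O\big((t+j)^2\big).$$
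Therefore
$$v(x)\le3x\,(1-x/2)_+^2. \tag{5}$$

Next we apply (V1) with $\theta=\zeta$. Setting $u=1/c\ge3/2$ and using $\rho-c\ge c/2$, we find
$$v(x)\le\frac{(1-cx)_+^3}{(\rho-c)^2}\le\frac4u\,(u-x)_+^3. \tag{6}$$

For $0\le x\le 2$, four times the integral of the bound (5) from $0$ to $x$ is
$$f(x)=6x^2-4x^3+\tfrac34x^4.$$
So $I\le f(2)=4$, which settles the case $u\ge2.02$. For $1.5\le u\le2.02$ we use (5) up to $x=u-5/8$ and (6) afterwards:
$$I\le f(u-5/8)+\frac4u\Big(\frac58\Big)^4\le f(u-5/8)+\frac{0.611}u.$$
The function $f$ is concave on $[2/3,2]$. Its tangent lines at $6/5$ and at $5/4$ give
$$f(u-5/8)\le2.304\,u-0.9216,\qquad f(u-5/8)\le2.11\,u-0.56.$$
Hence $I\le1.99\,u$ follows from the two inequalities
$$0.314\,u+\frac{0.611}u\le0.9216\ \text{ on }[1.5,\,1.9],\qquad0.12\,u+\frac{0.611}u\le0.56\ \text{ on }[1.9,\,2.02].$$
Both left hand sides are convex, so it is enough to look at the endpoints. There the values are less than $0.879,\ 0.919$ for the first, and less than $0.550,\ 0.545$ for the second.

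*Second case: $E$ is not slope semistable.*

On a blow-up of $S$, the bundle $E$ has a quotient line bundle of $H$-degree less than $\frac12A\cdot H$. On this blow-up we divide intersection numbers and volumes by $d$. We denote by $M$, $L$, $A'$ the classes of the quotient, of the kernel and of $\det E$, all divided by $a$. Then $M$ is nef, and
$$H^2=A'H=1,\qquad A'^2=\rho,\qquad c=ML\le A'M,\qquad m:=MH<\tfrac12.$$
Moreover $m>0$, because $c>0$. The induced filtration of $\operatorname{Sym}^jE^\vee$ gives, by 1.1,
$$I\le12\iint_{p,q\ge0}\operatorname{vol}(H-pM-qL)\,dp\,dq. \tag{7}$$

We claim that $\gamma:=c/(m(1-m))$ is at most $5/2$. The classes $A'-H$ and $M-mH$ are orthogonal to $H$, and their squares are $\rho-1$ and $M^2-m^2\ge-m^2$. By the Hodge index theorem,
$$c-m\le(A'-H)(M-mH)\le m\sqrt{1-\rho}\le m\sqrt{1-3c/2}.$$
If $c\ge m$, squaring gives $c\le m(2-3m/2)$, and this also holds if $c<m$. Thus $\gamma\le(2-3m/2)/(1-m)\le5/2$, as claimed.

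Now set $x=mp$, $y=(1-m)q$ and $\Delta=H-pM-qL$. Then
$$\Delta H=h:=1-x-y,\qquad\Delta M\le m\,l,\quad\text{where } l:=1-\gamma y.$$
If $\Delta$ is big, then $h>0$ and $l>0$, and $\operatorname{vol}(\Delta)\le h^2$ by (V1). When $\gamma\le1$, this and (7) already give $cI\le\gamma\le1$.

Assume $\gamma>1$. Where $h\ge l$, we apply (V1) with $\theta=H+\frac{h-l}{ml}M$. Here $\Delta\theta\le2h-l$ and $\theta^2\ge(2h-l)/l$, so $\operatorname{vol}(\Delta)\le l(2h-l)$. For fixed $y\in[0,1/\gamma]$ the integral over $x$ is therefore at most
$$\int_0^lh^2\,dh+\int_l^{1-y}l(2h-l)\,dh=\frac{l^3}3+(\gamma-1)\,l\,y(1-y).$$
Integrating over $y$, we conclude from (7) that
$$cI\le1+\Big(1-\frac1\gamma\Big)\Big(2-\frac1\gamma\Big)\le1+\frac35\cdot\frac85=1.96.\qquad∎$$

**Remark 2.2.** The constant cannot be lowered below $3/2$, the value for $E=\mathcal O(1,0)\oplus\mathcal O(0,1)$ and $H=\mathcal O(1,1)$ on $\mathbb P^1\times\mathbb P^1$. All that matters below is that it is less than $2$.

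## 3.- Taylor expansions along a surface of $\mathbb P^4$.

We return to $S\subset\mathbb P^4$. On a covering, the Taylor coefficients of a function along $S$ may have poles at the branch locus. The next estimate leaves room for them. Set
$$\beta=1.99/0.999^5<2.$$

**Proposition 3.1.** *Assume $\sigma\ge1000$, and set $b=\sigma/1000$. For any $\alpha>0$ and $a\ge0$,*
$$\limsup_{t\to\infty}\ \frac{24}{t^4}\sum_{j\ge0}h^0\big(S,\operatorname{Sym}^jN^\vee(\lfloor\alpha t+bj+a\rfloor)\big)\le\beta\,\alpha^4.$$

*Proof.* We have $\operatorname{Sym}^jN^\vee=\operatorname{Sym}^jE^\vee(-j)$. By Lemma 1.1(i), only the terms with $j(\sigma-b)\le\alpha t+a$ can be non-zero. By 1.1, the upper limit is at most $\alpha^4J$, where
$$J=4\int_0^\infty\operatorname{vol}\big((1+(b-1)x)H-x\eta\big)\,dx.$$
We substitute $y=x/(1+(b-1)x)$. Lemma 1.1 and Proposition 2.1 then give
$$J=4\int_0^{1/(\sigma-1)}\frac{\operatorname{vol}(H-y\eta)}{(1-(b-1)y)^5}\,dy\le\Big(\frac{\sigma-1}{\sigma-b}\Big)^5\cdot1.99\,\frac{d^2}{c_2(E)}.$$
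By (1), $d^2/c_2(E)=\frac d{d-1}\cdot\frac\sigma{\sigma-1}\le\big(\frac\sigma{\sigma-1}\big)^2$. Hence $J\le1.99\,(1-b/\sigma)^{-5}=\beta$. ∎

For algebraic functions we control the poles as follows. Let $D$ be a divisor on $S$ and $\tau\ge0$ an integer. Let $v_0\in H^0(S,D)$ be non-zero, and let $v_1\in H^0(S,\tau H+D)$. We grade $R=\mathbb C[z_0,\dots,z_4,w_0,w_1]$ by
$$\deg z_i=(1,0),\qquad\deg w_0=(0,1),\qquad\deg w_1=(\tau,1).$$
Substituting $w_i=v_i$ turns a form of bidegree $(t,l)$ into a section of $tH+lD$.

**Lemma 3.2.** *Let $P\in R$ be irreducible of bidegree $(T,r)$. Assume that $P(z;v)$ is zero on $S$ and $P_{w_1}(z;v)$ is not. Then*
$$\dim\,(R/(P))_{(t,l)}\le\sum_{j\ge0}h^0\Big(\operatorname{Sym}^jN^\vee\otimes\mathcal O_S\big((t+j(T-\tau))H+(l+j(r-1))D\big)\Big).$$

*Proof.* Let $Y=\{P=0\}\subset\mathbb C^7$, and let $\hat S\subset\mathbb C^5$ be the cone over $S$. Let $\Sigma\subset Y$ be the closure of the set of points $(z(x),v_0(x),v_1(x))$, for all $x\in S$ and all trivializations of $H$ and $D$ at $x$. Near a general point of $\Sigma$, the functions $z_0,\dots,z_4,w_0$ are coordinates on $Y$, and $\Sigma$ is defined by $z\in\hat S$.

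We filter $(R/(P))_{(t,l)}$ by the order of vanishing at the generic point of $\Sigma$. This filtration is separated, because $Y$ is integral.

The derivations $\theta_i=P_{w_1}\partial_{z_i}-P_{z_i}\partial_{w_1}$ act on $R/(P)$ with bidegree $(T-\tau-1,\,r-1)$. In the above coordinates, $\theta_i=P_{w_1}\,\partial/\partial z_i$.

Suppose $F$ has order at least $j$. Then, on $\Sigma$, the forms $\theta_{i_1}\cdots\theta_{i_j}F$ equal $P_{w_1}^j$ times the $j$-th partial derivatives of $F$. So they are the components of a symmetric tensor which is conormal to $\hat S$. That is, they define a section of the subbundle $\operatorname{Sym}^jE^\vee\subset\operatorname{Sym}^j\mathcal O_S^5$, twisted by
$$(t+j(T-\tau-1))H+(l+j(r-1))D.$$
This section is zero exactly when $F$ has order greater than $j$. The lemma follows. ∎

## 4.- The complement of a hypersurface.

We need the following form of Hörmander's theorem ([D], §5).

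**$L^2$ Existence Theorem.** *Let $U$ be a Stein manifold of dimension $\nu$ with a Kähler form $\omega$, not necessarily complete. Let $L$ be a line bundle with a singular Hermitian metric of curvature $\ge\omega$. Then every square integrable, $\bar\partial$-closed, $L$-valued $(\nu,1)$-form is the $\bar\partial$ of a square integrable $(\nu,0)$-form.*

**Theorem 4.1.** *Let $B\subset\mathbb P^{n+2}$ be any hypersurface of degree at most $\sigma/1000$. Then $X\not\subset B$, and the homomorphism*
$$\pi_1(X\setminus B)\longrightarrow\pi_1(\mathbb P^{n+2}\setminus B)$$
*is surjective.*

*Proof.* The first assertion follows from $\sigma\le s$. By Zariski's theorem ([FL], §1), for a general $\mathbb P^4$ the group $\pi_1(\mathbb P^4\setminus B)$ maps onto $\pi_1(\mathbb P^{n+2}\setminus B)$. So we may assume $X=S$.

Let $p:U\to\mathbb P^4\setminus B$ be the connected covering which corresponds to the image of $\pi_1(S\setminus B)$. The surface $S\setminus B$ lifts to a submanifold $S'\subset U$. Being a covering of an affine manifold, $U$ is Stein. Suppose that $p$ has at least two sheets, possibly infinitely many.

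We first find a square integrable holomorphic function $u$ on $U$ which separates two points $y_1,y_2$ of a fibre. We may assume that they lie over $(1:0:0:0:0)$. Let $\omega=p^*(i\partial\bar\partial\log|z|^2)$, and
$$\psi=4\log\frac{|z_1|^2+\dots+|z_4|^2}{|z|^2}\le0.$$
On $K_U^{-1}=p^*\mathcal O(5)$, the Fubini–Study metric multiplied by $e^{-\psi}$ has curvature $\ge\omega$.

Let $\chi$ be a smooth function with compact support, equal to $1$ near $y_1$ and to $0$ near the other points of the fibre. By the $L^2$ theorem there is a function $v$ with $\bar\partial v=\bar\partial\chi$ and $\int|v|^2e^{-\psi}\omega^4<\infty$. Near each point of the fibre, $v$ is holomorphic and $e^{-\psi}$ is not integrable, so $v$ vanishes at that point. Then $u=\chi-v$ is holomorphic and square integrable, with $u(y_1)=1$ and $u(y_2)=0$.

Let $V_t$ be the space of sections $F_0+F_1u$ of $p^*\mathcal O(t)$, where $F_0,F_1$ are forms of degree $t$. Comparing the two sheets near $y_1$ and $y_2$, we see that $F_0+F_1u=0$ only if $F_0=F_1=0$. Hence
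$$\dim V_t=2\binom{t+4}4.$$
We filter $V_t$ by the order of vanishing along $S'$. The filtration is separated, since $U$ is connected.

Let $G$ be an equation of $B$, and $\|G\|$ its Fubini–Study norm, which is a Lipschitz function. There is $\varepsilon>0$ such that, for every $x\in S\setminus B$, the ball of centre $x$ and radius $\delta=\varepsilon\|G\|(x)$ misses $B$ and lifts to $U$. By the mean value inequality, a given $F\in V_t$ is $O(\delta^{-4})$ on the lifted ball of half the radius.

If $F$ has order at least $j$ along $S'$, its $j$-th Taylor term is a holomorphic section of $\operatorname{Sym}^jN^\vee(t)$ on $S\setminus B$. By Cauchy's inequalities this section is $O(\delta^{-4-j})$. Its product with $G^{j+4}$ is therefore bounded, and extends to $S$. Consequently
$$2\binom{t+4}4\le\sum_{j\ge0}h^0\big(S,\operatorname{Sym}^jN^\vee(t+(j+4)\deg B)\big).$$
Proposition 3.1 now gives $2\le\beta$, a contradiction. ∎

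We obtain a Bertini theorem in which $X$ need not be moved.

**Corollary 4.2.** *Let $f:Y\to\mathbb P^{n+2}$ be a finite surjective morphism, with $Y$ irreducible. Assume that $f$ is étale outside a hypersurface $B$ of degree at most $\sigma/1000$. Then $f^{-1}(X)$ is irreducible.*

*Proof.* By Theorem 4.1, the smooth variety $f^{-1}(X\setminus B)$ is connected. It is dense in $f^{-1}(X)$ by the going-down theorem. ∎

## 5.- Linear systems of small degree.

Set $r_0=2000\,C_1$ and $C_2=6000\,r_0$.

**Theorem 5.1.** *Let $k>0$, and assume $\sigma\ge C_2\max(1,k)$.*

*(i) Let $\varphi$ be a rational function on $X$ whose divisor of poles has degree at most $kd$. Then $\varphi$ is the restriction of a quotient $F/G$ of forms of degree at most $8k$.*

*(ii) The moving part of any linear system of degree at most $kd$ on $X$ is cut out, outside a fixed divisor, by hypersurfaces of degree at most $8k$.*

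*Proof.* (i) We may assume that $\varphi$ is not constant. Write $\varphi=v_1/v_0$ with $v_0,v_1\in H^0(X,D)$, where $D$ is the divisor of poles.

Lemma 1.3 applies with $T_0=\lfloor\sigma/2000\rfloor$ and $r_0$. Among the non-zero relations $P(z;v_0,v_1)=0$ of bidegree $(T,r)$ with $T\le T_0$ and $r\le r_0$, choose one with $T+r$ minimal. Then $P$ is irreducible. It involves $w_1$, because $T<s$ and $v_0\ne0$. By minimality, $P_{w_1}(z;v_0,v_1)\neq0$. By Bertini's theorem these properties survive restriction to a general $\mathbb P^4$. So Lemma 3.2 applies on $S$, with $\tau=0$.

On $S$ the divisor $D$ moves without fixed components, hence it is nef. Let $k'$ be rational, with $2k<k'\le3k$. Then $k'H-D$ has positive square and positive degree, so it is big. Therefore there is an integer $a\ge 0$ such that $(\lfloor k'l\rfloor+a)H-lD$ has a non-zero section for every $l\ge0$. Note also that
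$$T+k'(r-1)\le T_0+3kr_0\le\sigma/1000.$$

Fix $\lambda>0$ and take $l=\lfloor\lambda t\rfloor$ in Lemma 3.2. The left hand side is
$$(l+1)\binom{t+4}4-(l-r+1)\binom{t-T+4}4=(r+4T\lambda)\frac{t^4}{24}+O(t^3).$$
The right hand side is bounded by the sum in Proposition 3.1, with $\alpha=1+k'\lambda$. Letting $k'\to2k$, we get
$$r+4T\lambda\le\beta\,(1+2k\lambda)^4\qquad\text{for all }\lambda>0.$$
As $\lambda\to0$ this gives $r=1$. Thus $P=Gw_1-Fw_0$ and $\varphi=F/G$. For $\lambda=1/(10k)$ it gives $1+0.4\,T/k\le2\cdot1.2^4$, whence $T<8k$.

(ii) The system corresponds to a finite dimensional space of rational functions as in (i), containing $1$. No non-zero form of degree at most $24k$ vanishes on $X$, since $24k<s$. Hence the extension $F/G$ of $\varphi$ is unique, and it depends linearly on $\varphi$. In a finite dimensional space of rational functions on $\mathbb P^{n+2}$, the reduced denominator of a general element is a common denominator. Here its degree is at most $8k$, which proves (ii). ∎

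For the multiples of the hyperplane system the bound can be improved.

**Theorem 5.2.** *Let $\tau\ge1$ be an integer, and assume $\sigma\ge C_2\tau$. Then every $u\in H^0(X,\mathcal O_X(\tau))$ is the restriction of a quotient $F/G$ of forms with $\deg G<\tau$.*

*Proof.* We may assume $u\ne0$. Applying Theorem 5.1 to $u/z_0^\tau$, we write $u=F/G$ with $F,G$ coprime and $e:=\deg G\le8\tau\le\sigma/1000$. The two forms remain coprime on a general $\mathbb P^4$.

We use Lemma 3.2 with $D=0$, $v_0=1$, $v_1=u$ and $P=Gw_1-Fw_0$, which has bidegree $(\tau+e,1)$. The space $(R/(P))_{(t,t)}$ is the part of degree $t$ of $\mathbb C[z,w]/(Gw-F)$, where $w$ has weight $\tau$. Its dimension is asymptotic to $\frac{\tau+e}\tau\cdot\frac{t^4}{24}$. By Proposition 3.1, $1+e/\tau\le\beta<2$. ∎

**Remark 5.3.** For $\tau=1$ we recover Severi's linear normality when $\sigma$ is large. In general, suppose that a surface with $\sigma\ge C_2\tau$ is not $\tau$-normal. Then its section by some hypersurface of degree $e<\tau$ lies on a complete intersection surface of type $(e,e+\tau)$. For the problem of quadratic normality in codimension two, see [DMS].

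## 6.- Pencils of arbitrary degree.

When $k$ is at least comparable with $s$, a direct count is enough. In this section, "large" means larger than a number depending only on $n$.

**Proposition 6.1.** *Let $\varphi$ be a rational function on $X$ whose divisor of poles $D$ has degree at most $kd$. Then $\varphi$ is the restriction of a quotient of forms of degree at most $C_3(k+s)$, where $C_3$ depends only on $n$.*

*Proof.* Write $\varphi=v_1/v_0$ as before, and let $\mathcal H$ be the Hilbert function of $X$. It suffices to find $T\le C_3(k+s)$ with
$$2\mathcal H(T)>h^0(X,TH+D). \tag{8}$$
Indeed, we then have $Gv_1=Fv_0$ for forms $F,G$ of degree $T$ which are not both zero on $X$.

Set $\kappa=\lceil k\rceil+s$ and $T=N\kappa$, with $N$ a large integer. Let $W$ be a hypersurface of degree $s$ containing $X$. It is integral, and its Hilbert function in degree $t\ge\kappa$ is at least $s\binom{t-\kappa+n+1}{n+1}$.

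*Assume first $d>21sT$.* By Bézout's theorem, every form of degree $T$ vanishing on $X$ vanishes on $W$. Thus
$$\mathcal H(T)\ge s\binom{T-\kappa+n+1}{n+1}.$$
In Lemma 1.2, for $1\le j\le T$, we have $m\le7\sigma T\le(d-1)/3$. Hence $(1+m/(2d-2))^2<3/2$. It follows that $h(jH+D)\le\frac32\sigma(j+4\kappa)$ for $-k\le j\le T$; for $j\le0$ we use $h(jH+D)\le h(H+D)$. By (4) and $\sigma\le s$,
$$h^0(X,TH+D)\le\frac32\,s\binom{T+4\kappa+n}{n+1}.$$
Since $N$ is large, (8) holds.

*Assume now $d\le21sT$.* Let $T_1=N_1T$, with $N_1$ large. By (4),
$$\mathcal H(T_1)\le d\binom{T_1+n}n<s\binom{T_1-\kappa+n+1}{n+1}.$$
So $X$ lies on a complete intersection of type $(s,T_1)$, and so does $Z$ in its plane. Hence $Z$ imposes independent conditions on the forms of each degree $\ge2T_1$. Passing back through the hyperplane sections, for $t\ge2T_1$ we get
$$\mathcal H(t)\ge d\binom{t-2T_1+n}n,\qquad\text{while}\qquad h^0(X,tH+D)\le d\binom{t+\kappa+n}n.$$
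Therefore (8) holds with $N_2T_1$ in place of $T$, for $N_2$ large. ∎

**Theorem 6.2.** *There is a constant $C$, depending only on $n\ge2$, with the following property. Let $X\subset\mathbb P^{n+2}$ be any smooth non-degenerate $n$-fold of degree $d$. Then every pencil of degree $e$ on $X$ without fixed components is cut out, outside a fixed divisor, by a pencil of hypersurfaces of degree at most $C\,e/d$.*

*Proof.* Let $D$ be a member of the pencil, and set $k=e/d$. If $\sigma\ge C_2\max(1,k)$, we apply Theorem 5.1. Otherwise, by Proposition 6.1 and $s\le C_1\sigma$, it is enough to bound $\sigma/k$ in terms of $n$.

If $k\ge1$, we have $\sigma<C_2k$.

If $k<1$, then $\sigma<C_2$. In this case $D-H$ has negative degree on $\Gamma$, so $h(D)\ge2$. Set $r=\lfloor1/k\rfloor$. Since $kd\ge1$, inequality (3) and Lemma 1.2 give
$$1/k\le\min\{d,r+1\}\le h(H+rD)\le8\sigma.$$
Hence $\sigma\le8\sigma^2k\le8C_2^2\,k$. ∎

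## 7.- On the hypotheses.

**Remark 7.1.** *Both smoothness and $n\ge2$ are needed.* Let $Q\subset\mathbb P^{n+3}$ be a smooth quadric, and let $X'$ be its intersection with two general hypersurfaces of degree $m$. Let $X\subset\mathbb P^{n+2}$ be the projection of $X'$ from a general point. For $n=1$ it is a smooth curve, and for $n=2$ it is a surface with finitely many double points. In both cases $\sigma=(2m^2-1)/(2m-1)\ge m$.

The double covering $Q\to\mathbb P^{n+2}$ is branched along a quadric, and the preimage of $X$ is reducible. So Corollary 4.2 fails for large $m$.

Now let $w$ be a linear form which does not vanish at the centre of projection. The function $w/z_0$ defines a pencil of degree $d$ on $X$. If $w/z_0=F/G$, then $Gw-Fz_0$ vanishes on $X'$ but not on $Q$. Hence $\deg G\ge m-1$, and Theorem 6.2 fails as well.

**Remark 7.2.** *The range in Theorem 4.1 is optimal up to a constant factor.* Let $F$ be an equation of $X$ of least degree $s\ge3$. Let $G$ be a non-zero form of degree $1$ or $2$ such that $FG$ has even degree $2a$. As $F$ is irreducible and $a<s$, the form $z_0^{2a}+FG$ is not a square, but its restriction to $X$ is. Its square root defines a connected double covering which splits over $X$. Thus surjectivity fails for some $B$ of degree at most $s+2\le C_1\sigma+2$.

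**Remark 7.3.** We have made no attempt to optimize the constants, and the results give no information on varieties of low degree such as those of [MP]. Two questions are left open. We do not know whether, for surfaces, $G$ can always be taken constant in Theorem 5.2; this would be $\tau$-normality. Nor do we know whether the theorems extend to smooth $n$-folds of $\mathbb P^{2n}$ with $n\ge3$, since Proposition 2.1 is special to rank two.
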